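\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\tV}{\widetilde{\mathbb V}}
\newcommand{\bN}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
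\newcommand{\fu}{\mathfrak u}
\newcommand{\ov}{\overline}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ss}{\mathrm{SS}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\HBM}{\mathrm H^{\mathrm{BM}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Spec}{Spec}

\title{Branching laws for finite classical groups and moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}

\section*{Abstract}
We decide when a special unipotent representation of a finite classical group has a vector fixed by a subgroup $H$. The subgroup need not be spherical or reductive. We only ask that its semisimple part act on the natural module through natural representations. In large characteristic, and after a field extension of bounded degree, a fixed vector exists exactly when the wavefront orbit meets the annihilator of $\mathrm{Lie}\,H$. In particular, a tensor product of special unipotent representations of a symplectic or orthogonal group has an invariant vector if and only if there are nilpotent elements in the corresponding orbits with sum zero. The main step is geometric: for anomaly-free symplectic representations built from linear algebra, the zero fiber of the moment map is a union of invariant Lagrangian cones.

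\tableofcontents

\section{Introduction}

Let $G$ be a product of split groups $\GL(V^a)$, $\SO(V^a)$ and $\Sp(V^a)$. We call such a group \emph{classical} and put $V=\bigoplus_aV^a$. A branching problem for $G(\bF_q)$ asks which irreducible representations have a vector fixed by $H(\bF_q)$, for a given algebraic subgroup $H$. Restriction to a subgroup and decomposition of tensor products are both of this form.

Ma, Qiu, Yun and Zou \cite{MQYZ} solve this problem for unipotent principal series when $H$ is spherical and the stabilizers of a Borel subgroup on $G/H$ are connected. They also treat the theta correspondence. Their answer is a sum over \emph{relevant} nilpotent orbits, which for $G/H$ are the orbits $\cO$ with $\dim(\cO\cap\fh^\perp)=\frac12\dim\cO$. The orbit method suggests a simpler rule, which makes sense for every $H$: the representation attached to $\cO$ should occur when $\cO\cap\fh^\perp$ is nonempty. This rule is false for general orbits. We prove it for special orbits, which are the orbits that index families of unipotent representations. The main result is Theorem~\ref{thm:main}.

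\subsection{Fixed vectors in unipotent principal series}
Let $\cB$ be the flag variety of $G$ and $W$ the Weyl group. As a module over $G(\bF_q)$ and the Hecke algebra,
\[
\bC[\cB(\bF_q)]=\bigoplus_{\sigma\in\Irr(W)}\rho_\sigma\otimes\sigma(q).
\]
For a nilpotent orbit $\cO\subset\fg^*$ over $\bC$, let $\sigma_\cO$ be the Springer representation attached to the trivial local system. We normalize it so that $\sigma_{\{0\}}$ is trivial; thus $\sigma_\cO=E_{\cO,1}\otimes\sgn$ in the notation of \cite{MQYZ}. Each Lusztig family in $\Irr(W)$ contains $\sigma_\cO$ for exactly one special orbit $\cO$, and we call it the \emph{family of $\cO$}. For special $\cO$ we write $\rho_\cO=\rho_{\sigma_\cO}$. These are the special unipotent representations of $G(\bF_q)$, and $\rho_\cO$ has wavefront set $\cO$ \cite{Lu92}.

\begin{defn}\label{def:diag}
A closed subgroup $H\subset G$ over $\bC$ is \emph{diagonal} if the following holds. A maximal connected semisimple subgroup of $H$ is the image, with finite kernel, of a product $K$ of groups $\SL_n$, $\SO_n$, $\Sp_{2n}$. Every irreducible $K$-constituent of $V$ is trivial, or is the natural representation of one factor, or is the dual of one.
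\end{defn}

There is no condition on the radical or on the component group. Solvable, parabolic and Levi subgroups are diagonal. So are $G\subset G^k$, the subgroups $\SO_a\times\SO_b\subset\SO_{a+b}$, $\GL_n\subset\Sp_{2n}$ and $\Sp_{2n}\subset\GL_{2n}$, and the stabilizer of any collection of vectors, subspaces, bilinear forms and endomorphisms (Lemma~\ref{lem:inherit}).

Suppose that $H$ is defined over a number field $F\subset\bC$. Fix models of $G$ and $H$ over $R=\cO_F[1/N]$, where $\cO_F$ is the ring of integers.

\begin{thm}\label{thm:main}
Let $H$ be a diagonal subgroup of a classical group $G$, and let $\cO$ be a special nilpotent orbit. After $N$ is replaced by a multiple, the following hold for every finite field $\bF_q$ over $R$.
\begin{enumerate}
\item If $\cO\cap\fh^\perp=\varnothing$, then $\rho_\sigma^{H(\bF_q)}=0$ for every $\sigma$ in the family of $\cO$.
\item If $\cO\cap\fh^\perp\neq\varnothing$, then the representation $\rho_\cO$ of $G(\bF_{q^{n_0}})$ has a nonzero $H(\bF_{q^{n_0}})$-fixed vector. Here $n_0\geq1$ is independent of $q$.
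\end{enumerate}
If $\dim(\cO\cap\fh^\perp)>\frac12\dim\cO$, then for every $m$ one can choose $N$ and $n_0$ so that the space of fixed vectors in \textup{(2)} has dimension at least $m$.
\end{thm}

Some condition on the field is needed in (2). For example, the Steinberg representation of $\GL_2(\bF_q)$ has no vector fixed by a nonsplit maximal torus. We say that a statement holds \emph{for large divisible $q$} if there are $N$ and $n_0$ such that it holds for $q=p^n$ whenever $p\nmid N$ and $n_0\mid n$. Applying the theorem to $G\subset G^k$ and to $G'\subset G\times G'$ gives two corollaries.

\begin{cor}\label{cor:tensor}
Let $\cO_1,\dots,\cO_k$ be special orbits of a classical group $G$. For large divisible $q$,
\[
(\rho_{\cO_1}\otimes\cdots\otimes\rho_{\cO_k})^{G(\bF_q)}\neq0
\iff 0\in\cO_1+\cdots+\cO_k .
\]
\end{cor}

\begin{cor}\label{cor:res}
Let $G'\subset G$ be classical groups, and suppose that $V$ is a sum of trivial modules, natural modules of $G'$ and their duals. Let $\cO$ and $\cO'$ be special orbits of $G$ and $G'$. For large divisible $q$, the restriction of $\rho_\cO$ to $G'(\bF_q)$ contains $\rho_{\cO'}$ if and only if the image of $\cO$ in $\fg'^*$ contains $\cO'$.
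\end{cor}

The orbits in these statements are not replaced by their closures. As an illustration, the identity $e+e-2e=0$ shows that $\rho_\cO$ occurs in $\rho_\cO\otimes\rho_\cO$ for large divisible $q$.

\subsection{The geometry of moment maps}
In this subsection the base field is $\bC$. Lagrangian subvarieties are closed and irreducible. The source of Theorem~\ref{thm:main} is the following.

\begin{thm}\label{thm:orbit}
Let $H$ be a diagonal subgroup of a classical group $G$, and let $\cO$ be a special nilpotent orbit. Every point of $\cO\cap\fh^\perp$ lies on an $H^\circ$-stable conic Lagrangian subvariety of $\cO$ contained in $\fh^\perp$. In particular, every irreducible component of $\cO\cap\fh^\perp$ is coisotropic.
\end{thm}

If $H$ is spherical, then $\cO\cap\fh^\perp$ is isotropic by a theorem of W.-W.~Li (see \cite[\S2]{GS}). So for special orbits the relevance condition of \cite{MQYZ} is automatic.

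\begin{cor}\label{cor:sph}
In Theorem~\ref{thm:orbit}, suppose that $H$ is spherical. Then $\cO\cap\fh^\perp$ is empty or of pure dimension $\frac12\dim\cO$. In particular, for a parabolic subgroup $P$ with nilradical $\fn_P$ and a special nilpotent $e\in\cO$, the Spaltenstein variety $\{gP: e\in\mathrm{Ad}(g)\fn_P\}$ is empty or of pure dimension $\dim G/P-\frac12\dim\cO$.
\end{cor}

\begin{exam}
The orbit has to be special. Let $G=\Sp_{2n}$ with $n\geq2$, and let $H=\Sp_{2n-2}\times\mathbb G_m$, which is diagonal and spherical. The minimal orbit consists of the squares $v^2$ of nonzero vectors and has dimension $2n$. It meets $\fh^\perp$ only when $v$ lies on one of the two nontrivial weight lines of $\mathbb G_m$. The intersection has dimension $1$.
\end{exam}

Theorem~\ref{thm:orbit} also produces modules over the Lie algebra.

\begin{thm}\label{thm:gH}
In Theorem~\ref{thm:orbit}, suppose that $H$ is connected and $\cO\cap\fh^\perp\neq\varnothing$. Then there is a simple $(\fg,H)$-module, with the infinitesimal character of the trivial representation, whose annihilator has associated variety $\ov\cO$.
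\end{thm}

We deduce Theorem~\ref{thm:orbit} from a result on symplectic representations. An $H$-module is \emph{anomaly-free} if its pullback along every homomorphism $\SL_2\to H$ has an even number of irreducible summands of dimension $2$ modulo $4$. This is Witten's condition \cite{Wi}; compare \cite[\S5]{BZSV}. Frames and degrees are defined in \S\ref{sec:diag}. Roughly, a module has degree $\le2$ if it is made of vectors and matrices.

\begin{thm}\label{thm:linear}
Let $H$ be a connected linear algebraic group with a frame. Let $\VV$ be an anomaly-free symplectic $H$-module of degree $\le2$, with quadratic moment map $\mu$. Then $\mu^{-1}(0)$ is a union of $H$-stable Lagrangian cones.
\end{thm}

The anomaly condition cannot be dropped: for $H=\Sp(\VV)$ we have $\mu^{-1}(0)=\{0\}$.

\subsection{Earlier work}
For spherical $H$, the passage from Lagrangian components to multiplicities is \cite[Theorem~1.6]{MQYZ}. Kapon and Shtotland \cite{KSh} identify the Weyl group module for all smooth spherical varieties. Gourevitch and Sayag \cite{GS} prove that the orbit of a simple module distinguished by a spherical subgroup is relevant, and they raise the question whether $\cO\cap\fh^\perp$ is always Lagrangian. This was known for solvable \cite[Theorem~1.5.7]{CG} and for symmetric spherical subgroups. For diagonal subgroups of classical groups, Corollary~\ref{cor:sph} and the example answer their question. Theorem~\ref{thm:gH} is a converse to their theorem for special orbits when $H$ is also reductive. Y.~Li \cite{Li} proved that Spaltenstein varieties have pure dimension when all parts of the Jordan type have the same parity.

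For $\GL_n$, Letellier \cite{Le} gave a criterion for the nonvanishing in Corollary~\ref{cor:tensor} in terms of roots of quivers, and Crawley-Boevey \cite{CB} solved the additive Deligne--Simpson problem. In that case every orbit is Richardson, and for Richardson orbits Theorem~\ref{thm:orbit} is easy (Remark~\ref{rem:rich}). The difficulty lies in the other special orbits of symplectic and orthogonal groups.

\subsection{Sketch of proofs}
For a cotangent bundle, the zero fiber of the moment map is a union of conormal varieties. The spaces in Theorem~\ref{thm:linear} have no invariant polarization, so we build the Lagrangians by induction on dimension. An invariant isotropic subspace lets us pass to a smaller space on which a stabilizer acts. The new action is only affine, and we keep track of it by working with Legendrians in a Heisenberg group. If there is no invariant isotropic subspace, $\VV$ is the representation space of an ortho-symplectic quiver. Components outside the null cone are then handled by the symplectic slice theorem. At a general point of a component inside the null cone, we find an isotropic subspace of $\VV$ that the point determines canonically. This last step is modeled on the reduction at a vertex for nilpotent varieties of ordinary quivers \cite{Lu91,KSa}, and it is the only one that needs the anomaly condition.

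By the construction of Kraft and Procesi \cite{KP}, a special orbit is induced from a Hamiltonian reduction of such a space. That special orbits are governed by this kind of parity condition is an idea of M\oe glin \cite{Mo}; see also \cite{JLS}.

A Lagrangian in $\cO\cap\fh^\perp$ gives an $H$-invariant constructible function on $\cB$ that generates $\sigma_\cO$. Tits' deformation argument, which \cite{MQYZ} use to pass to $\bF_q$, is unavailable when there are infinitely many orbits. We use instead the congruence between point counts and Euler characteristics modulo a prime dividing $q-1$, as in Serre \cite{Se}.

\subsection{Future directions}
We do not know whether Theorem~\ref{thm:orbit} holds for all subgroups, for instance for those whose semisimple part acts by spin representations, or whether it holds in exceptional types. The Legendrian induction does not extend to them as it stands. We also do not compute the multiplicities in Theorem~\ref{thm:main}(2) or the least $n_0$.

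\subsection{Organization of the paper}
Section~\ref{sec:diag} shows that stabilizers remain diagonal. Section~\ref{sec:linear} proves Theorem~\ref{thm:linear}, and Section~\ref{sec:orbit} proves Theorem~\ref{thm:orbit}. Section~\ref{sec:springer} applies Springer theory and proves Theorem~\ref{thm:gH}. Section~\ref{sec:finite} proves Theorem~\ref{thm:main}. Everything before Section~\ref{sec:finite} is over $\bC$.

\section*{Notation and symbols}
\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Notation}&\textbf{Meaning}&\textbf{Location}\\
\midrule
$K$, $\bN$&A frame and its natural module&\S\ref{sec:diag}\\
$a(E)$&Anomaly of a module&\S\ref{sec:diag}\\
$\tV$, $\vartheta$&Heisenberg space and its contact form&\S\ref{ss:jacobi}\\
$\alpha$, $\alpha_\cO$&Liouville forms on $\VV$ and on $\cO$&\S\ref{ss:jacobi}, \S\ref{sec:orbit}\\
$\pi$&Springer map $T^*\cB\to\fg^*$&\S\ref{sec:springer}\\
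$\cF(\cB)$&Constructible functions on $\cB$&\S\ref{ss:cc}\\
$\cO_y$&Special orbit attached to $y\in W$&\S\ref{ss:cells}\\
\bottomrule
\end{tabular}
\end{center}

\section{Diagonal subgroups}\label{sec:diag}

A \emph{frame} of a linear algebraic group $H$ is a homomorphism $K=\prod_iK_i\to H$ with finite kernel, whose image is a maximal connected semisimple subgroup. Each $K_i$ is required to be one of $\SL_n$ ($n\geq3$), $\SO_n$ ($n\geq3$) or $\Sp_{2n}$ ($n\ge1$), and $K$ may be trivial. Let $V_i$ be the natural module of $K_i$, and put
\[
\bN=\bC\oplus\bigoplus_iV_i\oplus\bigoplus_{K_i=\SL_n}V_i^*.
\]
An $H$-module has \emph{degree $\le d$} if its irreducible $K$-constituents occur in $\bN^{\otimes d}$. Thus $H\subset G$ is diagonal if and only if $V$ has degree $\le1$ for some frame.

A closed subgroup $H'\subset H$ \emph{inherits} the frame if it has a frame for which, for all $d$, every $H$-module of degree $\le d$ still has degree $\le d$. This relation is transitive.

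\begin{lemma}\label{lem:inherit}
Let $H$ have a frame.
\begin{enumerate}
\item If $H$ acts on an affine space whose linear part has degree $\le2$, then the stabilizer of every point inherits the frame.
\item The stabilizer of a subspace in a module of degree $\le1$ inherits the frame.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $H$ is connected.

(1) Suppose first that $H=K$ acts linearly. The module embeds in $\End(\bN)^r$ for some $r$, so the point is a tuple $u=(u_1,\dots,u_r)$ of endomorphisms of $\bN$. Let $A\subset\End(\bN)$ be the product of the endomorphism algebras of the displayed summands of $\bN$. The invariant pairings between these summands define an involution $*$ of $A$. The group $\mathrm U(A)=\{a:a^*a=1\}$ is a product of general linear, orthogonal and symplectic groups, and $K$ is the derived group of $\mathrm U(A)^\circ$. The stabilizer of $u$ in $\mathrm U(A)$ is $\mathrm U(A')$, where
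\[
A'=\{a\in A: a\text{ and }a^*\text{ commute with all }u_j\}.
\]
By Taft's theorem \cite{Ta}, the radical of $A'$ has a $*$-stable semisimple complement $A_0'$. Hence $\mathrm U(A')$ is the semidirect product of $\mathrm U(A_0')$ and a unipotent group. The algebra $A_0'$ is a product of matrix algebras. So $\mathrm U(A_0')$ is a product of general linear, orthogonal and symplectic groups, and every $A_0'$-module is a sum of their natural modules and the duals of these. The derived group of $\mathrm U(A_0')^\circ$ lies in $K$. It is a frame of $K_u$ for which $\bN$ has degree $\le1$.

In general we use induction on the dimension of the affine space. If the linear part has a proper nonzero submodule, we apply the induction hypothesis first to the quotient affine space and then to the fiber through the point $u$. So assume that the linear part is irreducible. The unipotent radical $H^u$ then acts by translations, and these form a submodule.

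If this submodule is everything, $H^u$ acts transitively. Since $K$ has a fixed point, a conjugate of the frame maps into $H_u$, and we are done. If it is zero, choose a Levi subgroup $L$ containing the image of $K$, and take an $L$-fixed point as origin. Then $H_u=L_u\ltimes H^u$. Every connected semisimple subgroup of $L_u$ lies in $[L,L]$, which is the image of $K$. So the first case applies.

(2) Let the subspace of $E$ have dimension $k$. Apply (1) to $H\times\GL_k$, with the frame $K\times\SL_k$, acting on $\Hom(\bC^k,E)$. (Here $\SL_2=\Sp_2$, and $\SL_1$ is omitted.) The stabilizer of an embedding projects isomorphically onto the stabilizer in $H$ of its image.
\end{proof}

Fix a homomorphism $\SL_2\to H$. For an $H$-module $E$, let $a(E)\in\bZ/2$ be the number of irreducible $\SL_2$-summands of dimension $2$ modulo $4$. The irreducible module of dimension $n$ has Dynkin index $n(n^2-1)/6$, so $a(E)$ is the Dynkin index of $E$ modulo $2$. It is additive in exact sequences, and
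\begin{equation}\label{eq:anomaly}
a(E^*)=a(E),\qquad a(E\otimes E')=a(E)\dim E'+a(E')\dim E.
\end{equation}
It vanishes on orthogonal modules, because symplectic irreducibles occur in them with even multiplicity.

\section{Moment maps of anomaly-free representations}\label{sec:linear}

The goal of this section is to prove Theorem~\ref{thm:linear}.

\subsection{Integral subvarieties}
Let $M$ be a smooth variety with a $1$-form $\vartheta$. A subvariety is \emph{integral} if $\vartheta$ vanishes on its smooth locus. Subvarieties and closures of integral subvarieties are integral. If a connected group $H$ acts on $M$ and preserves $\vartheta$, we define $\mu:M\to\fh^*$ by $\langle\mu(x),\xi\rangle=\vartheta(\xi\cdot x)$. An $H$-stable integral subvariety lies in $\mu^{-1}(0)$. Conversely, if $D\subset\mu^{-1}(0)$ is integral, then so is $\ov{H\cdot D}$: at a general point its tangent space is spanned by orbit directions and by the tangent space of a translate of $D$.

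\begin{lemma}\label{lem:finite}
Let $H_1\subset H$ be a closed subgroup. Let $L_1\subset M$ be a closed irreducible $H_1$-stable integral subvariety, and let $x\in L_1\cap\mu^{-1}(0)$. Suppose that $\{h\in H:h^{-1}x\in L_1\}$ is a finite union of cosets $hH_1$. Then $x$ lies on a closed irreducible $H$-stable integral subvariety of dimension at least $\dim L_1$.
\end{lemma}

\begin{proof}
On $L_1$ the map $\mu$ takes values in $\fh_1^\perp$. Hence $D=L_1\cap\mu^{-1}(0)$ has dimension at least $\dim L_1-\dim H/H_1$ at $x$. So some irreducible component of $H\times^{H_1}D$ through $[1,x]$ has dimension at least $\dim L_1$. The action map $H\times^{H_1}D\to M$ has a finite fiber over $x$, so it preserves the dimension of this component. The closure of the image is the required subvariety.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $M$ be a vector space, and let $Y\subset Z\subset M$ be closed subvarieties with $Y$ irreducible. Suppose that every point of a dense open subset of $Y$ lies on a closed irreducible integral subvariety of $Z$ of dimension $n$. Then so does every point of $Y$.
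\end{lemma}

\begin{proof}
Fix $d$. In the Chow variety of $n$-cycles of degree $d$ on the projective completion of $M$, take the closure of the constructible set of closures of irreducible integral subvarieties of $Z$. Any cycle in this closure is the limit of a one-parameter family of such subvarieties. After a finite base change and normalization, the total space of the family is smooth over the base at the generic points of the special fiber. As a relative form, $\vartheta$ vanishes there. So all components of the limit that meet $M$ are integral, and they lie in $Z$.

The points of $M$ lying on these cycles form a closed set $M_d$, since the Chow variety is projective. Countably many $M_d$ cover a dense open subset of $Y$, so one of them contains $Y$.
\end{proof}

\subsection{Affine actions and Legendrians}\label{ss:jacobi}
Let $(\VV,\omega)$ be a symplectic space of dimension $2n$. Put
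\[
\alpha=\tfrac12\omega(y,dy),\qquad\tV=\VV\times\bC,\qquad\vartheta=dt-\alpha .
\]
The \emph{Jacobi group} $\mathrm J(\VV)$ consists of the maps
\[
(y,t)\longmapsto\bigl(gy+v,\ t+\tfrac12\omega(v,gy)+c\bigr),\qquad g\in\Sp(\VV),\ v\in\VV,\ c\in\bC .
\]
They preserve $\vartheta$. Those with $g=1$ form the Heisenberg group, which acts transitively on $\tV$.

For a homomorphism $H\to\mathrm J(\VV)$, the map $\mu$ is independent of $t$, and we regard it as a map on $\VV$ as well. If $H$ maps into $\Sp(\VV)$, it is the quadratic moment map $\frac12\omega(\xi y,y)$. We view $\VV$ as an $H$-module through $g$.

A \emph{Legendrian} is a closed irreducible integral subvariety of $\tV$ of dimension $n$, which is the largest possible dimension. For connected $H$, a Legendrian is $H$-stable if and only if it lies in $\mu^{-1}(0)$. Indeed, a Legendrian $L\subset\mu^{-1}(0)$ is contained in the integral subvariety $\ov{H\cdot L}$, and so equals it.

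\begin{prop}\label{prop:leg}
Let $H$ be a connected group with a frame, and let $H\to\mathrm J(\VV)$ be a homomorphism such that $\VV$ is anomaly-free of degree $\le2$. Then every point of $\mu^{-1}(0)\subset\tV$ lies on an $H$-stable Legendrian.
\end{prop}

We prove this by induction on $n$. For $n=0$, the point itself is a Legendrian. Until the end of \S\ref{ss:null} we assume that $n>0$ and that the proposition holds in smaller dimension.

\begin{lemma}\label{lem:reduce}
Let $(x,t)\in\mu^{-1}(0)$, and let $J\subset\VV$ be a nonzero isotropic subspace. Let $H_C$ be the stabilizer of the affine subspace $C=x+J^\perp$. Suppose that
\begin{enumerate}
\item[(i)] $H_C$ inherits the frame, and
\item[(ii)] $h^{-1}x\in C$ only if $h\in H_C$.
\end{enumerate}
Then $(x,t)$ lies on an $H$-stable Legendrian.
\end{lemma}

\begin{proof}
After conjugating by the Heisenberg group, we may assume that $(x,t)=(0,0)$. Put $H_1=H_C^\circ$ and $\VV_0=J^\perp/J$. The group $H_1$ acts on $\tV_0$ through $\mathrm J(\VV_0)$. The projection $p:J^\perp\times\bC\to\tV_0$ is equivariant and pulls the contact form back to $\vartheta$. Hence the moment map of $H_1$ vanishes at the origin of $\tV_0$.

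The module $\VV_0$ has degree $\le2$ by (i). It is anomaly-free because $a(\VV)=a(\VV_0)+a(J)+a(J^*)$. By induction there is an $H_1$-stable Legendrian $L_0$ through the origin. Then $L_1=p^{-1}(L_0)$ is an $H_1$-stable Legendrian in $\tV$. By (ii), Lemma~\ref{lem:finite} applies to it.
\end{proof}

\subsection{Reduction to an ortho-symplectic quiver}
Suppose that the module $\VV$ has a nonzero isotropic submodule $J$. Then $H$ acts on the affine space $\VV/J^\perp$, and $H_C$ is the stabilizer of the image of $x$. Condition (ii) is clear, and (i) holds by Lemma~\ref{lem:inherit}. So Lemma~\ref{lem:reduce} finishes the proof in this case.

From now on assume that there is no such submodule. Then every submodule is nondegenerate, and $\VV$ is an orthogonal sum of pairwise non-isomorphic irreducible symplectic modules. The radical of $H$ acts on each of them by a character with trivial square, hence trivially. So the radical maps into the Heisenberg group, and its image in $\VV$ is a submodule. If the radical acts nontrivially on $\tV$, its image therefore contains the translations in $t$, and $\mu^{-1}(0)$ is empty. Otherwise $H$ acts through the image of $K$, which we may conjugate into $\Sp(\VV)$. So we assume that $H=K$ acts linearly, and we discard the factors that act trivially.

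The element $(2\rho^\vee)(-1)$ of $K_i$ acts by $+1$ on $V_i\otimes V_i$, on $V_i\otimes V_i^*$ and on their duals. So none of these has a symplectic constituent. Put $V_0=\bC$, regarded as an orthogonal space. It follows that
\begin{equation}\label{eq:quiver}
\VV=\bigoplus_{\{i,j\}}V_i\otimes V_j ,
\end{equation}
where the sum is over the edges of a graph without multiple edges, and each edge joins an orthogonal space to a symplectic one.

Let $Z$ be an irreducible component of $\mu^{-1}(0)\subset\VV$. Translations in $t$ commute with $K$. So by Lemma~\ref{lem:limit}, it suffices to find a $K$-stable Legendrian through $(x,0)$ for a general point $x\in Z$. Let $\kappa:\VV\to\VV/\!/K$ be the quotient map. The null cone is $\kappa^{-1}(\kappa(0))$.

\subsection{Components outside the null cone}
We use the symplectic slice theorem \cite{Lo,Ma}, in the following form. Let $y\in\mu^{-1}(0)$ have a closed orbit, with stabilizer $S$, and put $\VV_y=(\mathfrak ky)^\perp/\mathfrak ky$. Then a $\kappa$-saturated analytic neighborhood of $Ky$ is isomorphic, as a Hamiltonian $K$-manifold, to a saturated neighborhood of the base orbit in $K\times^S((\mathfrak k/\mathfrak s)^*\oplus\VV_y)$. In this model $\mu^{-1}(0)=K\times^S\mu_S^{-1}(0)$, where $\mu_S$ is the moment map of $\VV_y$. On $K\times\mu_S^{-1}(0)$, the form $\omega$ is pulled back from $\VV_y$.

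Suppose that $Z$ is not contained in the null cone. We take $x\in Z$ to be a smooth point of the reduced variety $\mu^{-1}(0)$ outside the null cone, at which $\kappa|_Z:Z\to\kappa(Z)$ is smooth. We also require that a neighborhood of $x$ in $Z$ map into a single Luna stratum.

\begin{lemma}\label{lem:foliation}
At such a point, $(T_xZ)^\perp=\ker d_x(\kappa|_Z)$.
\end{lemma}

\begin{proof}
Let $Ky$ be the closed orbit in $\ov{Kx}$, and write $\VV_y=\VV_y^S\oplus\VV'$ as a sum of symplectic $S$-modules. Since $y\neq0$ and $\VV^K=0$, we have $\dim\VV'<2n$. The $S^\circ$-module $\VV'$ has degree $\le2$ by Lemma~\ref{lem:inherit}. It is anomaly-free because $\VV\cong\VV_y\oplus\mathfrak k/\mathfrak s\oplus(\mathfrak k/\mathfrak s)^*$.

Let $Z'$ be the zero fiber of the moment map on $\VV'$, so that $\mu_S^{-1}(0)=\VV_y^S\times Z'$. Write $x=[k,x_0,x']$ in the model. Then $Z'$ is smooth at $x'$. By induction, its dimension there is at least $\frac12\dim\VV'$.

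The points of the model in the Luna stratum of $y$ are those whose $\VV'$-component lies in the null cone of $S$. So $Z'$ lies in that null cone near $x'$. By the Hilbert--Mumford criterion, the part of $Z'$ in the null cone is a finite union of sets $S^\circ\cdot(Z'\cap\VV'_{>0})$, where $\VV'_{>0}$ is the positive weight space of a cocharacter. These spaces are isotropic, so the sets are integral for $\alpha$. Hence $Z'$ is Lagrangian near $x'$.

It follows that the kernel of $\omega$ on $T_xZ$ is the tangent space to the fiber of the projection to $\VV_y^S$. This is also the fiber of $\kappa|_Z$. Its dimension is $\dim K/S+\frac12\dim\VV'=2n-\dim Z$, so it is all of $(T_xZ)^\perp$.
\end{proof}

Put $T=(T_xZ)^\perp$, an isotropic subspace. Since $Z$ is a cone, $x\in T_xZ=T^\perp$. Some homogeneous invariant of positive degree is nonzero at $x$, so $x\notin T$ by Euler's identity. Hence there is a Lagrangian subspace $L$ with $x\in L$ and $L\cap T=0$.

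This subspace meets $Z$ transversally at $x$. Let $D$ be the component of $L\cap Z$ through $x$. It is a cone, it is smooth of dimension $\dim Z-n$ at $x$, and $\kappa|_D$ is an immersion at $x$. By Lemma~\ref{lem:foliation}, the local fibers of $\kappa|_Z$ through the points of $D$ near $x$ sweep out an isotropic manifold of dimension $n$. This manifold lies in the cone $Z\cap\kappa^{-1}(\ov{\kappa(D)})$, which has dimension $n$ at $x$. The irreducible component $\Lambda$ containing it is a Lagrangian cone in $\mu^{-1}(0)$. Thus $\alpha$ vanishes on $\Lambda$, and $\Lambda\times\{0\}$ is the required Legendrian.

\subsection{Components inside the null cone}\label{ss:null}
For a vertex $i\neq0$ in \eqref{eq:quiver}, let $F_i$ be the sum of the spaces at the neighboring vertices. After rescaling the forms on its summands, we have an orthogonal decomposition $\VV=\Hom(V_i,F_i)\oplus\VV''$, where $K_i$ acts trivially on $\VV''$. Write $x_i:V_i\to F_i$ for the component of $x$. The $K_i$-component of $\mu(x)$ vanishes if and only if $\im x_i$ is isotropic. The other components of $\mu(x)$ depend on $x_i$ only through $x_ix_i^*$.

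\emph{The dimension of $F_i$ is even.} This is clear if $F_i$ is symplectic. If $F_i$ is orthogonal, then $K_i$ is symplectic, and $a(\VV)=\dim F_i$ for a long root $\SL_2\subset K_i$. So the claim follows from the anomaly condition.

Suppose now that $Z$ lies in the null cone. Take $x\in Z$ lying on no other component of $\mu^{-1}(0)$, and such that every $x_i$ has the largest rank attained on $Z$. There is a nontrivial cocharacter of $K$ for which $x$ is a sum of vectors of positive weight. Choose a vector of the largest weight occurring in $\bigoplus_jV_j$, lying in a single $V_i$. Its weight is positive. So $i\neq0$, the vector is isotropic, and it is killed by $x_i$. Thus $U=\ker x_i$ contains a nonzero isotropic vector. Let $U_0=U\cap U^\perp$. There are two cases.

\smallskip
\emph{Case 1: every isotropic vector of $U$ lies in $U_0$.} Then $U_0\neq0$. Put $J=U_0\otimes F_i$, so that
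\[
J^\perp=\{y\in\VV:y_i(U_0)=0\}\ni x .
\]
If $h^{-1}x\in J^\perp$, then $hU_0$ is an isotropic subspace of $U$, and so $hU_0=U_0$. The stabilizer of $J^\perp$ is the stabilizer of $U_0$, which inherits the frame by Lemma~\ref{lem:inherit}(2). Hence Lemma~\ref{lem:reduce} applies.

\smallskip
\emph{Case 2: there is an isotropic vector $u\in U\setminus U_0$.} We claim that $\Lambda=\im x_i$ is a maximal isotropic subspace of $F_i$. If not, choose an isotropic $f\in\Lambda^\perp\setminus\Lambda$, and let $y=\langle u,\cdot\rangle f\in\Hom(V_i,F_i)$. The image of $x_i+sy$ is isotropic for all $s\in\bC$. The image of $y^*$ is $\bC u$, which is killed by $x_i$ and by $y$. Therefore
\[
(x_i+sy)(x_i+sy)^*=x_ix_i^* .
\]
So the line $x+\bC y$ lies in $\mu^{-1}(0)$, and hence in $Z$. But $\langle u,\cdot\rangle$ does not vanish on $U$. So for $s\neq0$ the image of $x_i+sy$ is $\Lambda\oplus\bC f$. This contradicts the choice of $x$ and proves the claim.

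Since $\dim F_i$ is even, $\Lambda=\Lambda^\perp$. Put $J=\Hom(V_i,\Lambda)$, so that
\[
J^\perp=\{y\in\VV:\im y_i\subset\Lambda\}\ni x .
\]
If $h^{-1}x\in J^\perp$, then $\Lambda\subset h\Lambda$, and so $h\Lambda=\Lambda$. The stabilizer of $\Lambda$ inherits the frame by Lemma~\ref{lem:inherit}(2), and Lemma~\ref{lem:reduce} applies again.

\smallskip
This completes the proof of Proposition~\ref{prop:leg}.\qed

\subsection{Proof of the theorem on symplectic representations}
\begin{proof}[Proof of Theorem~\ref{thm:linear}]
An irreducible subvariety of $\VV$ of dimension $n$ is a Lagrangian cone if and only if it is integral for $\alpha$. A Lagrangian subvariety of $\mu^{-1}(0)$ is $H$-stable, because the Hamiltonian vector fields of functions vanishing on it are tangent to it.

Let $x\in\mu^{-1}(0)$. Let $\widetilde L$ be an $H$-stable Legendrian through $(x,0)$, and let $L$ be the closure of its projection to $\VV$. Then $L\subset\mu^{-1}(0)$ is Lagrangian. If $t$ is constant on $\widetilde L$, then $\alpha$ vanishes on $L$, and we are done.

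Otherwise, take a general point $(y,c)\in\widetilde L$, at which $dt\neq0$ on $\widetilde L$. Let $D\subset L$ be the projection of the component of $\widetilde L\cap\{t=c\}$ through this point. It has dimension $n-1$ and is integral for $\alpha$. The vector $y$ is not tangent to $L$ at $y$, since otherwise $\alpha=\frac12\omega(y,\cdot)$ would vanish on $T_yL$, and $dt=\alpha$ on $\widetilde L$. So $\ov{\bC^\times D}$ has dimension $n$. It is a Lagrangian cone in $\mu^{-1}(0)$ through $y$. By Lemma~\ref{lem:limit} for the form $\alpha$, every point of $L$ lies on such a cone. In particular $x$ does.
\end{proof}

\section{Special nilpotent orbits}\label{sec:orbit}

We identify $\fg^*$ with $\fg$ by the trace form. A nilpotent orbit $\cO$ carries the invariant $1$-form $\alpha_\cO([\xi,e])=\langle e,\xi\rangle$, whose differential is the Kirillov--Kostant form up to sign. Conic Lagrangians are the closed irreducible integral subvarieties of dimension $\frac12\dim\cO$. For a subgroup $H$, the map $\mu$ of \S\ref{sec:linear} is restriction to $\fh$.

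For an orbit of $\SO(V)$ or $\Sp(V)$, let $c_1\ge c_2\ge\cdots$ be the nonzero column lengths of its Young diagram. We call the orbit \emph{uniform} if $c_i\equiv\dim V\pmod2$ for all $i$. An orbit of a classical group is \emph{uniform} if it is zero on the general linear factors and uniform on the others.

\subsection{Uniform orbits}
\begin{lemma}\label{lem:uniform}
Let $\cO$ be a uniform orbit of a classical group $G$. Let $H\to G$ be a homomorphism from a connected group with a frame, for which $V$ has degree $\le1$. Then every $e\in\cO$ that annihilates the image of $\fh$ lies on an $H$-stable conic Lagrangian.
\end{lemma}

\begin{proof}
We may omit the general linear factors. We write out the construction for a single factor. For several factors one takes the direct sum of the spaces $\VV$ below and the product of the groups $G'$.

We recall the presentation of $\cO$ from \cite[\S5]{KP}. The spaces $V_i=e^iV$, for $i\ge0$, carry nondegenerate forms that are alternately symmetric and skew. They are defined recursively by $\langle eu,ev\rangle_{i+1}=\langle u,ev\rangle_i$. Put
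\[
\VV=\bigoplus_{i\ge1}\Hom(V_{i-1},V_i),\qquad G'=\prod_{i\geq1}\mathrm{Isom}(V_i).
\]
With suitable signs in the symplectic form, the zero fiber of the moment map of $G'$ is given by $x_ix_i^*=x_{i+1}^*x_{i+1}$ for $i\geq1$. Let $Y$ be its open subset where all $x_i$ are surjective. Then $Y$ is a single orbit of $\mathrm{Isom}(V)\times G'$. The moment map $x\mapsto x_1^*x_1$ of $\mathrm{Isom}(V)$ makes $Y$ a principal $G'$-bundle over the $\mathrm{Isom}(V)$-orbit of $e$. As $G'$ acts freely, $\dim\cO=\dim\VV-2\dim G'$. The form $\alpha|_Y$ is a constant multiple of the pullback of $\alpha_\cO$, as one sees by evaluating both on the generating vector fields.

The $H\times G'^\circ$-module $\VV$ has degree $\le2$. Put $v_i=\dim V_i$ and $v_{-1}=0$. By \eqref{eq:anomaly},
\[
a(\VV)=\sum_{V_i\text{ symplectic}}a(V_i)\,(v_{i-1}+v_{i+1}).
\]
If $i\geq1$ and $V_i\neq0$, then $v_{i-1}-v_{i+1}=c_i+c_{i+1}$ is even. If $V_0$ is symplectic, then $v_1=\dim V-c_1$ is even. So $\VV$ is anomaly-free.

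Choose $x\in Y$ above $e$. The moment map of $H\times G'^\circ$ vanishes at $x$. By Theorem~\ref{thm:linear}, $x$ lies on a Lagrangian cone $L$ that is stable under this group. The set $L\cap Y$ is open in $L$. Its image in $\cO$ is $H$-stable and integral, of dimension $\frac12\dim\VV-\dim G'=\frac12\dim\cO$. We take the closure of this image.
\end{proof}

\subsection{Induced orbits}
\begin{lemma}\label{lem:induced}
Every special orbit of a classical group is induced from a uniform orbit of a Levi subgroup.
\end{lemma}

\begin{proof}
In $\GL_n$ every orbit is induced from a zero orbit. An orbit of $\SO(V)$ or $\Sp(V)$ is special if and only if each column length $k\not\equiv\dim V\pmod2$ occurs an even number of times \cite[Proposition~6.3.7]{CM}. Deleting two columns of length $k$ gives the diagram of an orbit $\cO_0$ of the group $G_0$ of the same type on a space of dimension $\dim V-2k$. The original orbit is induced from $\{0\}\times\cO_0$ on $\GL_k\times G_0$ \cite[\S7.3]{CM}. For a very even orbit we may have to conjugate this datum by the full orthogonal group. Repeating the deletion gives the result.
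\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
We may assume that $H$ is connected. Let $e\in\cO\cap\fh^\perp$. By Lemma~\ref{lem:induced}, there are a parabolic subgroup $P$, with Levi factor $L$ and nilradical $\fu$, and a uniform orbit $\cO_L$, such that $\Omega=\cO\cap(\cO_L+\fu)$ is dense in $\cO_L+\fu$. After conjugating $P$ we may assume that $e\in\Omega$. By \cite{LS}, $\Omega$ is a single $P$-orbit and $\dim\cO=\dim\cO_L+2\dim\fu$. Hence
\[
\nu:M=G\times^P\Omega\longrightarrow\cO
\]
is a finite covering. We give $M$ the form $\nu^*\alpha_\cO$. On the fiber $\Omega$ it is the pullback of $\alpha_{\cO_L}$, because $\langle y,\xi\rangle=\langle y_L,\xi_L\rangle$ for $y,\xi\in\mathrm{Lie}\,P$. Here the subscript denotes projection to $\mathrm{Lie}\,L$.

The group $H_1=(H\cap P)^\circ$ inherits the frame by Lemma~\ref{lem:inherit}(2). The natural module of $L$ then has degree $\le1$ for $H_1$, and $e_L$ annihilates the image of $\fh_1$. By Lemma~\ref{lem:uniform}, $e_L$ lies on an $H_1$-stable conic Lagrangian $\Lambda_L\subset\cO_L$. Put
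\[
L_1=\Omega\cap(\Lambda_L+\fu)\subset M .
\]
This is a closed irreducible $H_1$-stable integral subvariety through $[1,e]$, of dimension $\frac12\dim\cO$. If $h^{-1}[1,e]\in L_1$, then $h\in H\cap P$. So Lemma~\ref{lem:finite} gives an $H$-stable integral subvariety of $M$ through $[1,e]$, of dimension at least $\frac12\dim\cO$. Its image under $\nu$ is the required Lagrangian.

Finally, at a general point of a component of $\cO\cap\fh^\perp$, the Lagrangian lies in that component. So the component is coisotropic.
\end{proof}

\begin{remark}\label{rem:rich}
If $\cO$ is Richardson, we can take $\cO_L=\{0\}$. The argument then needs neither Section~\ref{sec:linear} nor any hypothesis on $H$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:sph}]
The intersection is both isotropic and coisotropic. For $H=P$, the Spaltenstein variety is a fiber of the equivariant map $G\times^P(\cO\cap\fn_P)\to\cO$.
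\end{proof}

\section{Relative Springer theory for constructible functions}\label{sec:springer}

Let $\pi:T^*\cB\to\fg^*$ be the Springer map, and put $d=\dim\cB$.

\subsection{Characteristic cycles and the Springer action}\label{ss:cc}
Let $\cF(\cB)$ be the space of $\bC$-valued algebraically constructible functions on $\cB$. The group $W$ acts on it by
\begin{equation}\label{eq:Waction}
(w\varphi)(b)=\int_{\{b'\,:\,\mathrm{pos}(b,b')=w\}}\varphi\;d\chi_c ,
\end{equation}
where $\chi_c$ is the Euler characteristic with compact supports. This action commutes with $G$.

The characteristic cycle map $\CC$ is a $G$-equivariant isomorphism from $\cF(\cB)$ onto the space of conic Lagrangian cycles in $T^*\cB$ \cite[\S9.7]{KS}. Let $Y$ be a closed conic set of nilpotent elements such that $\pi^{-1}(Y)$ is isotropic. Let $\cF_Y$ be the space of functions whose cycles are supported in $\pi^{-1}(Y)$. Then $\cF_Y$ is $W$-stable, and
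\begin{equation}\label{eq:CC}
\CC:\cF_Y\xrightarrow{\ \sim\ }\HBM_{2d}(\pi^{-1}(Y))\otimes\sgn
\end{equation}
is $W$-equivariant. Here $W$ acts on Borel--Moore homology by base change from the Springer sheaf, normalized as in \cite{MQYZ}. This compatibility goes back to \cite{KT,Gi}. A proof by one simple reflection at a time is in \cite[\S3.5 and Appendix~E]{MQYZ}, and that computation does not use the finiteness of the number of orbits.

For a nilpotent orbit $\cO$, let $\cH_\cO$ be the $G$-equivariant local system on $\cO$ with fibers $\HBM_{\mathrm{top}}(\pi^{-1}(e))\otimes\sgn$. Its fibers contain only Springer representations attached to $\cO$. Its largest $G$-equivariantly constant subsheaf has fiber $\sigma_\cO$.

\begin{lemma}\label{lem:filtration}
Let $\Gamma\subset T^*\cB$ be closed, conic and isotropic, and put $Y=\pi(\Gamma)$. Then $Y\cap\cO$ is isotropic for every nilpotent orbit $\cO$, and $\pi^{-1}(Y)$ is isotropic. The $W$-module $\cF_Y$ has a filtration with one quotient for each $\cO$, namely
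\[
\bigoplus_{\Lambda}\mathrm H^0(\Lambda^{\mathrm{sm}},\cH_\cO),
\]
where $\Lambda$ runs over the Lagrangian components of $Y\cap\cO$.
\end{lemma}

\begin{proof}
On $\pi^{-1}(\cO)=G\times^B(\cO\cap\fn)$, the canonical $1$-form of $T^*\cB$ is the pullback of $\alpha_\cO$. Indeed, both give the moment map on the directions of $G$, and both vanish on $\cO\cap\fn$, which is conic and Lagrangian in $\cO$ \cite[Theorem~3.3.7]{CG}. Since $\Gamma$ is integral, so is $Y\cap\cO$, and hence so is $\pi^{-1}(Y\cap\cO)$.

Now filter $Y$ by closed unions of its intersections with orbits. Borel--Moore homology in degree $2d$ has a basis given by the components of dimension $d$, so it is exact for this filtration. The fibers of $\pi$ over $\cO$ have dimension $d-\frac12\dim\cO$. This gives the stated quotients, by \eqref{eq:CC}.
\end{proof}

\begin{prop}\label{prop:exist}
Let $H\subset G$ be a closed subgroup. Let $\Lambda_1,\dots,\Lambda_m$ be $H^\circ$-stable conic Lagrangians in $\cO$, no two of which are conjugate under $H$. Then $\sigma_\cO$ occurs at least $m$ times in $\cF(\cB)^H$.
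\end{prop}

\begin{proof}
Let $\Lambda=\bigcup_jH\Lambda_j$. Apply Lemma~\ref{lem:filtration} to the closure $\Gamma$ of $\pi^{-1}(\Lambda)$, so that $Y=\ov\Lambda$. The finite-dimensional module $\cF_Y$ surjects onto the quotient indexed by $\cO$, compatibly with $H$. The group $H^\circ$ fixes each component of $\pi^{-1}(Y)$, so $H$ acts on $\cF_Y$ through a finite group. Hence the map is surjective on $H$-invariants. The constant sections of $\cH_\cO$ along the sets $H\Lambda_j$ give $m$ copies of $\sigma_\cO$ in the invariants of the quotient.
\end{proof}

\subsection{Cells and singular support}\label{ss:cells}
For $y\in W$, let $\IC_y$ be the intersection complex of the Schubert variety. Let $\cI_y$ be the corresponding $G$-equivariant complex on $\cB\times\cB$, and let $C'_y$ be the corresponding Kazhdan--Lusztig element. We use the following results of Barbasch--Vogan, Borho--Brylinski, Joseph and Lusztig \cite{BV,BB,Jo,Lu84}.
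\begin{enumerate}
\item[(C1)] The set $G\cdot\pi(\Ss(\IC_y))$ is the closure of a special orbit $\cO_y$. The fibers of $y\mapsto\cO_y$ are the two-sided cells, and $\cO_y=\cO_{y^{-1}}$.
\item[(C2)] Let $\sigma$ be in the family of $\cO$, and let $q$ be $1$ or a prime power. Then $C'_y$ acts by zero on $\sigma(q)$ unless $\cO\subset\ov{\cO_y}$. The elements $C'_w$ with $\cO_w=\cO$ span $\End(\sigma(q))$.
\end{enumerate}

Fix a Borel subgroup with unipotent radical $U$. For a complex $\cK$ on $\cB$ put
\[
\cI_w\star\cK=\pr_{1!}(\cI_w\otimes\pr_2^*\cK),\qquad\Av(\cK)=\pr_{1!}\,m^*\cK ,
\]
where $m:\cB\times U\to\cB$ is $(b,u)\mapsto u^{-1}b$. The complex $\Av(\cK)$ is constructible along the Bruhat cells.

\begin{lemma}\label{lem:ss}
\begin{enumerate}
\item $\Ss(\cI_w\star\cK)\subset\pi^{-1}(\ov{\cO_w})$.
\item If $Y\subset\fg^*$ is closed, conic and $G$-stable, and $\Ss(\cK)\subset\pi^{-1}(Y)$, then $\Ss(\Av(\cK))\subset\pi^{-1}(Y)$.
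\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are cases of the following statement. Let $T$ be smooth, let $\Gamma\subset T^*\cB$ be closed and conic, and let $\mathcal G$ be a complex on $\cB\times T$ with $\Ss(\mathcal G)\subset\Gamma\times T^*T$. Then $\Ss(\pr_{1!}(\mathcal G\otimes\pr_2^*\mathcal E))\subset\Gamma$ for every constructible complex $\mathcal E$ on $T$.

By the estimate for tensor products \cite[Corollary~6.4.5]{KS}, the singular support of $\mathcal G\otimes\pr_2^*\mathcal E$ lies in $\Gamma\times T^*T$. If $\mathcal E$ has compact support, the statement follows from \cite[Proposition~5.4.4]{KS}. In general, exhaust $T$ by relatively compact open sets. The singular support of the resulting direct limit lies in the closure of the union of the singular supports \cite[Exercise~V.7]{KS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gH}]
By Theorem~\ref{thm:orbit} and Proposition~\ref{prop:exist}, $\sigma_\cO$ occurs in $\cF(\cB)^H$. This space is spanned by the characteristic functions of closed $H$-stable subvarieties. So by (C2) there are such a subvariety $X$ and an element $w$ with $\cO_w=\cO$, for which $C'_w\mathbf 1_X$ has a nonzero $\sigma_\cO$-component.

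Up to sign, this function is the Euler characteristic of the $H$-equivariant complex $\cI_w\star\bC_X$. The singular support of this complex lies over $\ov\cO$ by Lemma~\ref{lem:ss}. It does not lie over $\ov\cO\setminus\cO$, by Lemma~\ref{lem:filtration}. So some simple $H$-equivariant perverse constituent $\mathcal P$ has the property that $\pi(\Ss(\mathcal P))$ lies in $\ov\cO$ and meets $\cO$.

Let $M$ be the simple $(\fg,H)$-module corresponding to $\mathcal P$ under Beilinson--Bernstein localization. Its associated variety is $\pi(\Ss(\mathcal P))$ \cite{BB}, which has dimension $\frac12\dim\cO$ at most, by Lemma~\ref{lem:filtration}. The variety of the annihilator of $M$ is irreducible \cite{Jo} and contains $\cO$. By the inequality of Gabber and Joseph (see \cite[\S2]{GS}), its dimension is at most twice that of the associated variety of $M$. So it is $\ov\cO$.
\end{proof}

\section{From $\bC$ to $\bF_q$}\label{sec:finite}

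In this section we prove Theorem~\ref{thm:main}. We enlarge $N$ finitely many times without comment. For every $\sigma$,
\begin{equation}\label{eq:mult}
\dim\rho_\sigma^{H(\bF_q)}=\text{the multiplicity of $\sigma(q)$ in }\bC[\cB(\bF_q)]^{H(\bF_q)}.
\end{equation}

\subsection{Existence of fixed vectors}
\begin{prop}\label{prop:serre}
Suppose that $\sigma$ occurs at least $m$ times in $\cF(\cB)^H$. Then there are $N$ and $n_0$ such that, for every $\bF_q$ over $R$, the representation $\rho_\sigma$ of $G(\bF_{q^{n_0}})$ has at least $m$ linearly independent $H(\bF_{q^{n_0}})$-fixed vectors.
\end{prop}

\begin{proof}
Let $T_w$ be the standard basis of the Hecke algebra, so that $T_w$ acts by summing over the flags in relative position $w$. Put
\[
z_q=\sum_{w\in W}f_w(q)\,T_w,\qquad f_w(q)=q^{\,d-l(w)}\tr\bigl(T_{w^{-1}},\sigma(q)\bigr).
\]
In classical types, $f_w$ is a polynomial with integer coefficients. For $q=1$ and for prime powers, $z_q$ is a nonzero multiple of the central idempotent of $\sigma(q)$ \cite[Chapters~7 and~9]{GP}.

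Put $r=m\dim\sigma$. By hypothesis, $z_1$ has rank at least $r$ on $\cF(\cB)^H$. So there are closed $H$-stable subvarieties $X_1,\dots,X_r$ and points $b_1,\dots,b_r$ of $\cB$ such that the integer
\[
\Delta=\det\bigl((z_1\mathbf 1_{X_i})(b_j)\bigr)=\det\Bigl(\sum_wf_w(1)\,\chi_c(X_{ijw})\Bigr)
\]
is nonzero. Here $X_{ijw}=\{b'\in X_i:\mathrm{pos}(b_j,b')=w\}$. Choose a prime $\ell\nmid\Delta$.

Choose a finitely generated $R$-subalgebra $A\subset\bC$ with the following properties.
\begin{itemize}
\item The $b_j$ and the $X_i$ are defined over $A$, and the $X_i$ are $H$-stable over $A$.
\item The ring $A$ contains $1/\ell$ and a primitive $\ell$-th root of unity.
\item The sheaves $R^kp_!\bF_\ell$ are constant for all the structure maps $p:X_{ijw}\to\Spec A$.
\end{itemize}
The last property can be arranged because these sheaves are constructible, and so become constant after a localization and a finite extension. For every finite field $\bF_Q$ over $A$ we have $Q\equiv1\pmod\ell$. The trace formula with $\bF_\ell$-coefficients gives
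\[
\#X_{ijw}(\bF_Q)\equiv\chi_c(X_{ijw})\pmod\ell .
\]
Therefore $\det\bigl((z_Q\mathbf 1_{X_i(\bF_Q)})(b_j)\bigr)\equiv\Delta\not\equiv0\pmod\ell$. The functions $\mathbf 1_{X_i(\bF_Q)}$ are $H(\bF_Q)$-invariant. So $z_Q$ has rank at least $r$ on the invariant functions, and \eqref{eq:mult} gives $m$ fixed vectors over $\bF_Q$.

Finally, a closed point of $\Spec(A\otimes_RF)$ gives an $R$-algebra homomorphism $A\to\cO_{F'}[1/N]$, for a finite extension $F'/F$ and suitable $N$. With $n_0=[F':F]!$, the field $\bF_{q^{n_0}}$ is an algebra over $\cO_{F'}[1/N]$, and hence over $A$, for every $\bF_q$ over $R$.
\end{proof}

\subsection{Vanishing of fixed vectors}
\begin{prop}\label{prop:vanish}
Let $\cO$ be special, and suppose that $\cO\cap\fh^\perp=\varnothing$. Then there is $N$ such that $\rho_\sigma^{H(\bF_q)}=0$ for every $\bF_q$ over $R$ and every $\sigma$ in the family of $\cO$.
\end{prop}

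\begin{proof}
Fix a prime $\ell\mid N$ and work with $\ov\bQ_\ell$-sheaves. For $b\in\cB$, let $\cK_b$ be the direct image with compact supports of the constant sheaf under $H\to\cB$, $h\mapsto hb$. For $g\in G$ and for $w$ with $\cO_w=\cO$, consider the complex
\[
\mathcal A_{w,g,b}=\Av\bigl(g_*(\cI_w\star\cK_b)\bigr).
\]
We claim that its geometric perverse composition factors are among the $\IC_y$ with $\cO_y\subset\partial\cO:=\ov\cO\setminus\cO$.

First take $(g,b)$ over $\bC$. The complex $\cI_w\star\cK_b$ is $H$-equivariant, so its singular support lies over $\fh^\perp$. By Lemma~\ref{lem:ss}(1) it lies over $\ov\cO\cap\fh^\perp\subset\partial\cO$. The same bound holds for $\mathcal A_{w,g,b}$ by Lemma~\ref{lem:ss}(2), and hence for its composition factors. The claim over $\bC$ now follows from (C1).

Next we pass to finite fields. After enlarging $N$, the complex $\cI_w$ has a model over $R$ whose geometric fibers are intersection complexes. By base change, the $\mathcal A_{w,g,b}$ are the fibers of one $U$-equivariant constructible complex on $\cB\times(G\times\cB)_R$. After enlarging $N$ again, we can stratify $(G\times\cB)_R$ by smooth $R$-schemes $S$ so that its cohomology sheaves are lisse on each product of a Bruhat cell with $S$.

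A point of $S(\bF_q)$ lifts to the strict henselization $R'\subset\bC$ of $R$ at the prime below $\bF_q$. Restricting to the lift gives a complex on $\cB_{R'}$ that is constructible along the Bruhat cells. For all but finitely many primes, the restrictions from such complexes to the special fiber and to the complex fiber are t-exact equivalences that match the $\IC_y$ \cite[6.1.9 and 6.1.10]{BBD}. So the claim holds for all $(g,b)$ over $\bF_q$.

Now take traces of Frobenius. The trace functions $\varphi_b$ of the $\cK_b$ span the $H(\bF_q)$-invariant functions on $\cB(\bF_q)$. By the claim, the $U(\bF_q)$-average of $g\cdot C'_w\varphi_b$ is a linear combination of trace functions of complexes $\IC_y$ with $\cO_y\subset\partial\cO$. Each of these trace functions lies in the image of $C'_{y^{-1}}$. By (C2), it has no component in $\rho_\sigma\otimes\sigma(q)$.

Suppose that $\rho_\sigma^{H(\bF_q)}\neq0$. By (C2), some $C'_w\varphi_b$ with $\cO_w=\cO$ has a nonzero component $\psi$ in $\rho_\sigma\otimes\sigma(q)$. The representation $\rho_\sigma$ is irreducible and has a nonzero $U(\bF_q)$-fixed vector. So some translate $g\psi$ has a nonzero $U(\bF_q)$-average. This is a contradiction.
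\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:vanish}.

If $\cO\cap\fh^\perp\neq\varnothing$, then Theorem~\ref{thm:orbit} gives an $H^\circ$-stable conic Lagrangian in $\cO$. Part (2) follows from Propositions~\ref{prop:exist} and~\ref{prop:serre} with $m=1$.

If $\dim(\cO\cap\fh^\perp)>\frac12\dim\cO$, then finitely many Lagrangians cannot cover $\cO\cap\fh^\perp$. So Theorem~\ref{thm:orbit} gives infinitely many of them, and they fall into infinitely many orbits of the finite group $H/H^\circ$. The two propositions then apply for every $m$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:tensor} and~\ref{cor:res}]
The subgroups $G\subset G^k$ and $G'\subset G\times G'$ are diagonal. The annihilators of their Lie algebras are $\{(e_i):\sum e_i=0\}$ and $\{(e,e'):e|_{\fg'}+e'=0\}$. Nilpotent orbits are stable under $-1$, and the representations $\rho_\sigma$ are self-dual. So both statements are cases of Theorem~\ref{thm:main}.
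\end{proof}

\end{document}
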